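# EXACT STATIONARITY AND MOMENT CONDITIONS FOR CONTINUOUS-TIME GARCH PROCESSES

Claude

*Autonomous unpublished manuscript*

The stationarity problem for the COGARCH$(p,q)$ volatility process of Brockwell, Chadraa and Lindner [*Ann. Appl. Probab.* **16** (2006) 790–826] is solved for all parameters and all driving Lévy processes. A strictly stationary volatility exists if and only if a Lyapunov exponent is negative, and convergence to equilibrium then holds in total variation. A deterministic variational formula for the exponent turns the known sufficient condition into a necessary and sufficient one. For nonnegative kernels we give a closed-form sufficient condition which covers the integrated case, and we prove that beyond order $(1,1)$ no single integral test on the Lévy measure can be exact. We also characterize the existence of moments of every order and obtain Pareto tails.

**1. Introduction.** For discrete-time GARCH models of asset returns it is known exactly when a stationary solution exists. Bougerol and Picard [4] showed that this happens if and only if the top Lyapunov exponent of a sequence of random matrices is negative, and deduced that integrated GARCH models are stationary. Exact moment conditions are given in [15], and Pareto tails in [1].

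In continuous time, corresponding results for the COGARCH$(1,1)$ process are due to Klüppelberg, Lindner and Maller [12, 13], and exponential mixing to Fasen [8]. The COGARCH$(p,q)$ process was introduced by Brockwell, Chadraa and Lindner [7]. In the notation of Section 2, their Theorem 3.1 gives stationarity and convergence in distribution when $B$ has distinct eigenvalues and

$$\int_{\mathbb R}\log(1+\|S^{-1}\mathbf{ea}'S\|_r\,x^2)\,d\nu_L(x)<-\lambda(B)\tag{1.1}$$

for some $r\in[1,\infty]$ and some $S$ diagonalizing $B$. Their moment conditions are of the same type, and are likewise only sufficient.

The closest later work is that of Behme and Lindner [3] on multivariate generalized Ornstein–Uhlenbeck processes. Like Bougerol and Picard [5] in discrete time, they characterize stationarity of the state vector under additional hypotheses, involving irreducibility and, for the Lyapunov criterion, logarithmic moments. Sufficient conditions for moments or stationarity in related classes appear in [2, 6]. Stelzer and Vestweber [17] prove geometric ergodicity of the multivariate COGARCH$(1,1)$ process under drift and irreducibility conditions, and verify the latter for compound Poisson noise with a density component.

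Our main theorem needs no assumption on eigenvalues, signs, moments, densities or irreducibility. Given a logarithmic moment, the Lyapunov criterion for the state vector follows from [5] once irreducibility has been checked. We show further that this moment is necessary for $q\ge2$, that stationarity of the volatility alone forces that of the state vector, and that convergence always holds in total variation. One would also like an exact criterion in the form (1.1). We show that there is one if several norms are allowed, and that a single integral of $\nu_L$ cannot provide one.

Section 2 fixes the notation. Sections 3, 4 and 5 state the results on stationarity, moments and positivity, and Section 6 applies them to the example of [7]. The proofs occupy Sections 7–9.

**2. The COGARCH$(p,q)$ equations.** Let $q\ge p\ge1$ and $\alpha_0>0$, and let

$$a(\zeta)=\alpha_1+\alpha_2\zeta+\cdots+\alpha_p\zeta^{p-1},\qquad b(\zeta)=\zeta^q+\beta_1\zeta^{q-1}+\cdots+\beta_q$$

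be real polynomials with $\alpha_p\beta_q\ne0$. Put $\alpha_j=0$ for $j>p$, $\mathbf a=(\alpha_1,\dots,\alpha_q)'$ and $\mathbf e=(0,\dots,0,1)'$. Let $B$ be the companion matrix with ones on the superdiagonal and last row $(-\beta_q,\dots,-\beta_1)$.

Let $L$ be a Lévy process with Lévy measure $\nu_L\neq0$. Then $U_t=\sum_{0<s\le t}(\Delta L_s)^2$ is a driftless subordinator, whose Lévy measure $\nu$ is the image of $\nu_L$ under $x\mapsto x^2$. The *state process* $\mathbf Y$ and the *volatility process* $V$ are defined by

$$d\mathbf Y_t=B\mathbf Y_{t-}\,dt+\mathbf eV_t\,dU_t,\qquad V_t=v(\mathbf Y_{t-}),\qquad v(y):=\alpha_0+\mathbf a'y,\tag{2.1}$$

with $\mathbf Y_{0-}=\mathbf Y_0$ independent of $L$. For fixed $t$ we have $V_t=v(\mathbf Y_t)$ a.s. When $V$ is strictly stationary and nonnegative, $G_t=\int_0^t\sqrt{V_s}\,dL_s$ is a *COGARCH$(p,q)$ process*. We call $f(t)=\mathbf a'e^{Bt}\mathbf e$, $t\ge0$, the *kernel*. Its Laplace transform is $a/b$, and $f(0)=\alpha_q$.

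Common factors of $a$ and $b$ do not affect $V$. Indeed, let $B_*,\mathbf a_*,\mathbf e_*$ belong to the reduced fraction. The rule $\Pi\,r(B)\mathbf e=r(B_*)\mathbf e_*$, for polynomials $r$, defines a linear surjection with $\Pi B=B_*\Pi$, $\Pi\mathbf e=\mathbf e_*$ and $\mathbf a'=\mathbf a_*'\Pi$. So $\Pi\mathbf Y$ is a state process of the reduced model, with the same volatility. **We therefore take $a$ and $b$ to be coprime throughout.** The triple $(B,\mathbf e,\mathbf a)$ is then controllable and observable:

$$\text{for }y\ne0,\text{ neither }y'e^{Bt}\mathbf e\text{ nor }\mathbf a'e^{Bt}y\text{ vanishes identically in }t.\tag{2.2}$$

By the Cayley–Hamilton theorem, $\phi_y(t):=v(e^{Bt}y)$ satisfies

$$b(d/dt)\phi_y=\alpha_0\beta_q\neq0,\qquad y\in\mathbb R^q.\tag{2.3}$$

A jump of $U$ of size $z$ acts on the state by $F_z(y)=y+zv(y)\mathbf e$, with linear part $A_z=I+z\mathbf{ea}'$. These maps commute, since

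$$F_z\circ F_{\bar z}=F_{z+\bar z+\alpha_qz\bar z}.\tag{2.4}$$

As in [7, Theorem 3.3], $\mathbf Y_t=J_{s,t}\mathbf Y_s+\mathbf K_{s,t}$, where $(J_{s,t},\mathbf K_{s,t})$ depends only on the increments of $U$ in $(s,t]$. It is the limit of the corresponding pair with the small jumps deleted. We write $J_t=J_{0,t}$ and $\mathbf K_t=\mathbf K_{0,t}$.

Unmarked norms are Euclidean. Put $\Xi_t=\|B\|t+\sum_{s\le t}\log(1+\|\mathbf a\|\Delta U_s)$. The map $F_z$ multiplies $\|y\|+\alpha_0/\|\mathbf a\|$ by at most $1+\|\mathbf a\|z$, and $\|A_z\|\le 1+\|\mathbf a\|z$. Hence

$$\|J_{s,t}\|\le e^{\Xi_t-\Xi_s},\qquad\|\mathbf K_{s,t}\|\le\alpha_0\|\mathbf a\|^{-1}e^{\Xi_t-\Xi_s}.\tag{2.5}$$

Finally, $\lambda(M)$ is the largest real part of an eigenvalue of $M$, $\lambda=\lambda(B)$, $\mu=\int z\,d\nu$ and $\rho=\int z^2\,d\nu$. The transition kernel of $\mathbf Y$ is $\mathcal P_t$. The letter $C$ denotes finite constants which may change from line to line.

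**3. Stationarity conditions.** Define

$$\gamma=\limsup_{t\to\infty}t^{-1}\log\|J_t\|\in[-\infty,\infty].$$

Under the condition

$$\int_{|x|>1}\log|x|\,d\nu_L(x)<\infty,\tag{3.1}$$

the subadditive ergodic theorem and (2.5) show that this is an almost sure limit, equal to $\lim t^{-1}E\log\|J_t\|$. We shall see that $\gamma$ is a.s. constant in every case.

THEOREM 3.1. *For all parameters and every driving Lévy process, the following are equivalent:*

(i) *$V$ is strictly stationary for some $\mathbf Y_0$;*

(ii) *the family $(V_t)_{t\ge0}$ is tight for some $\mathbf Y_0$;*

(iii) *$\mathbf Y$ has an invariant probability measure $\pi$;*

(iv) *$\gamma<0$.*

*If $q\ge2$ or $\alpha_1>0$, these conditions imply* (3.1)*; in fact $\gamma=\infty$ when* (3.1) *fails.*

*Under* (i)–(iv)*, $\pi$ is unique and the law of $\mathbf Y_t$ converges to $\pi$ in total variation for every $\mathbf Y_0$. If also $E|L_1|^\varepsilon<\infty$ for some $\varepsilon>0$, then there are $s,c>0$ such that*

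$$\|\mathcal P_t(y,\cdot)-\pi\|_{TV}\le C(1+\|y\|^s)e^{-ct},\qquad y\in\mathbb R^q,\ t\ge0.\tag{3.2}$$

The next theorem expresses $\gamma$ directly in terms of $B$, $\mathbf a$ and $\nu$. For positive definite $Q$ and $y\ne0$, put $\|y\|_Q=(y'Qy)^{1/2}$ and

$$g_Q(y)=\frac{y'QBy}{y'Qy}+\int\log\frac{\|A_zy\|_Q}{\|y\|_Q}\,d\nu(z).$$

Under (3.1) this function is upper semicontinuous with values in $[-\infty,\infty)$.

THEOREM 3.2. *If* (3.1) *holds, then*

$$\gamma=\inf_{n\ge1}\ \inf_{Q_1,\dots,Q_n}\ \max_{\|y\|=1}\ \frac1n\sum_{i=1}^ng_{Q_i}(y).\tag{3.3}$$

*Hence a strictly stationary volatility exists if and only if there are positive definite $Q_1,\dots,Q_n$ with $\sum_ig_{Q_i}(y)<0$ for all $y\neq0$.*

Condition (1.1) with $r=2$ results from taking $n=1$ and $\|y\|_Q=\|S^{-1}y\|_2$ and bounding the terms separately. Related optimization bounds for discrete products of matrices were given by Protasov and Jungers [16].

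For nonnegative kernels there is a test involving only scalar functions. Put

$$\ell(u)=\int\log(1+uz)\,d\nu(z),\qquad\theta(x)=\lambda(B+x\mathbf{ea}').$$

THEOREM 3.3. *Suppose that $f\ge0$.*

(a) *If* (3.1) *holds, then*

$$\gamma\le\theta(\ell'(u))+\ell(u)-u\ell'(u)\qquad\forall u>0.\tag{3.4}$$

*If $\mu<\infty$, then $\gamma<\theta(\mu)$. In particular, a strictly stationary volatility exists when $\lambda<0$ and $\mu\alpha_1\le\beta_q$.*

(b) *Let $x,c,u>0$ and $\nu=xn\,\delta_{1/n}+(c/n)\,\delta_{e^n}$. As $n\to\infty$, both sides of* (3.4) *converge to $\theta(x)+c$.*

(c) *Fix any such parameters with $q\ge2$ and $\lambda<0$. There is no real function $g$ and constant $c_0$ such that, for all finitely supported $\nu_L$, a strictly stationary volatility exists if and only if $\int g\,d\nu_L<c_0$.*

REMARK 3.4. For $f\ge0$, the test (3.4) contains (1.1). Let $M=\|S^{-1}\mathbf{ea}'S\|_r$. Since $f(t)$ is an eigenvalue of $S^{-1}e^{Bt}\mathbf{ea}'S$, we have $f(t)\le Me^{\lambda t}$. By (7.7) below, $\theta(x)\le\lambda+Mx$. So the right side of (3.4) at $u=M$ is at most $\lambda+\ell(M)$.

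**4. Moments and second-order properties of the volatility process.** By Theorem 3.1 the law of a stationary volatility process is unique. For $s>0$ with $E|L_1|^{2s}<\infty$, we have $Ee^{s\Xi_t}<\infty$, and submultiplicativity allows us to define

$$\Lambda(s)=\lim_{t\to\infty}t^{-1}\log E\|J_t\|^s=\inf_{t>0}t^{-1}\log E\|J_t\|^s.$$

THEOREM 4.1. (a) *Let $s>0$. A strictly stationary volatility with $E|V_0|^s<\infty$ exists if and only if $E|L_1|^{2s}<\infty$ and $\Lambda(s)<0$.*

(b) *Let $k\in\mathbb N$ and $E|L_1|^{2k}<\infty$. If $k$ is even or $f\ge0$, then $\Lambda(k)=\lambda(B_k)$, where*

$$B_k=\sum_{j=1}^kI^{\otimes(j-1)}\otimes B\otimes I^{\otimes(k-j)}+\int(A_z^{\otimes k}-I^{\otimes k})\,d\nu(z).$$

(c) *If $f\ge0$, a strictly stationary volatility with finite mean exists if and only if $\lambda<0$, $\mu<\infty$ and $\mu\alpha_1<\beta_q$.*

Thus the *integrated* model, with $f\ge0$, $\lambda<0$ and $\mu\alpha_1=\beta_q$, is stationary with infinite mean.

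The next theorem gives the exact range of validity of the covariance formula in [7, Theorem 4.4]. Its criterion is the analog of the mean-square stability test of Willems and Blankenship [18]. Put

$$\widetilde B=B+\mu\mathbf{ea}',\qquad\widetilde f(t)=\mathbf a'e^{\widetilde Bt}\mathbf e,\qquad m=\rho\int_0^\infty\widetilde f(t)^2\,dt.$$

THEOREM 4.2. *A strictly stationary volatility with finite variance exists if and only if $EL_1^4<\infty$, $\lambda(\widetilde B)<0$ and $m<1$. In that case*

$$EV_0=\frac{\alpha_0\beta_q}{\beta_q-\mu\alpha_1},\qquad\operatorname{cov}(V_{t+h},V_t)=\frac{\rho\,(EV_0)^2}{1-m}\int_0^\infty\widetilde f(u+h)\widetilde f(u)\,du,\quad h\ge0.$$

The tails follow from a theorem of Guivarc'h and Le Page [9], whose algebraic hypotheses turn out to hold automatically.

THEOREM 4.3. *Let $q\ge2$, $\alpha_q\ge0$ and $\gamma<0$. Suppose that $E|L_1|^{2\kappa+\varepsilon}<\infty$ and $\Lambda(\kappa)=0$ for some $\kappa,\varepsilon>0$. Then, for the stationary volatility, $x^\kappa P(|V_0|>x)$ has a limit in $(0,\infty)$ as $x\to\infty$.*

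**5. Positivity of the volatility.** Theorem 5.1 of [7] shows that a kernel with negative values produces negative volatility for *some* driving process. We obtain a converse for each given $L$, and with it a characterization of the existence of $G$.

THEOREM 5.1. *Suppose that $\alpha_q\ge0$, as is the case when $p<q$, or that $\nu_L$ has unbounded support. Then a COGARCH$(p,q)$ process with the given parameters and driving process exists if and only if $f\ge0$ and $\gamma<0$. In that case $V_t\ge\alpha_0$ for all $t$, almost surely.*

The hypothesis cannot be dropped. If $q=1$, $\alpha_1<0<\beta_1$ and the jumps of $U$ are at most $1/|\alpha_1|$, then the stationary volatility lies in $[0,\alpha_0]$ although $f<0$. We do not characterize positivity when $\alpha_q<0$ and the jumps are bounded.

**6. An example.** Consider the COGARCH$(1,3)$ model of [7, Section 7]. Here $a=1$, $b(\zeta)=(\zeta+0.4)((\zeta+0.4)^2+\pi^2)$, and $L$ is compound Poisson with $N(0,0.74)$ jumps. We let the jump rate $c$ vary. Then

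$$f(t)=\pi^{-2}e^{-0.4t}(1-\cos\pi t),\qquad\mu=0.74c,\qquad\rho=1.6428c.$$

By Remark 3.4, $M\ge2/\pi^2$ for every $S$ and $r$. Since $\log(1+x)\ge x-x^2/2$, condition (1.1) requires $c<3.45$. The variance condition $M^2\rho<2(-\lambda-M\mu)$ of [7] requires $c<2.18$.

By Theorem 4.1, a stationary volatility with finite mean exists exactly for $c<\beta_3/0.74=5.421\ldots$. In that range

$$m=\frac{\rho\beta_1}{2(\beta_3-\mu)(\beta_1\beta_2-\beta_3+\mu)},$$

so the variance is finite exactly for $c<4.880\ldots$.

Stationarity persists beyond both thresholds. For $c\le5.75$ and $u=0.06$,

$$\ell'(u)\le\mu-u\rho+u^2\!\int z^3d\nu<3.82<b(-0.0171),\qquad\ell(u)-u\ell'(u)\le u^2\rho/2<0.0171,$$

and (3.4) gives $\gamma<0$.

**7. Proofs for Section 3.** We begin with the support of the random map $y\mapsto J_ty+\mathbf K_t$. A driftless subordinator is at most $\eta$ at time $t$ with positive probability, for every $\eta>0$. By variation of constants and (2.5), adding jumps of total size at most $\eta$ to a given path changes $(J_s,\mathbf K_s)_{s\le t}$ by $O(\eta)$. The support therefore contains the maps

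$$e^{Bt}\quad\text{and}\quad e^{B(t-\tau)}\circ F_z^k\circ e^{B\tau},\qquad0<\tau<t,\ k\in\mathbb N,\ 0<z\in\operatorname{supp}\nu.\tag{7.1}$$

If $\alpha_q\ge0$, then (2.4) gives $F_z^k=F_{z_k}$ with $z_k\ge kz$.

LEMMA 7.1. (a) *For $t>0$ and $y\in\mathbb R^q$, the law $\mathcal P_t(y,\cdot)$ is not carried by a proper affine subspace.*

(b) *There is $\eta>0$ such that each unit vector $y$ has an interval $I_y\subset[0,1]$ of length $\eta$ on which $|\mathbf a'J_ty|\ge\eta$ whenever $U_1\le\eta$.*

(c) *For every $\mathbf Y_0$ and all $t,x\ge0$,*

$$P(\|\mathbf Y_t\|>x)\le C\int_0^1P(|V_{t+u}|>\eta x-C)\,du.\tag{7.2}$$

PROOF. (a) We have

$$e^{B(t-\tau)}F_z(e^{B\tau}y)-e^{Bt}y=z\,\phi_y(\tau)\,e^{B(t-\tau)}\mathbf e.\tag{7.3}$$

By (2.2), (2.3) and analyticity, for $z\neq0$ these vectors span $\mathbb R^q$ as $\tau$ ranges over any open interval. Now use (7.1).

(b) By (2.2) and compactness, $\max_{t\le1}|\mathbf a'e^{Bt}y|$ is bounded away from zero on the unit sphere. These functions of $t$ are uniformly Lipschitz, and $J_t-e^{Bt}=O(\eta)$ when $U_1\le\eta$.

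(c) Condition on $\mathbf Y_t$, and apply (b) and (2.5) on the independent event $\{U_{t+1}-U_t\le\eta\}$. □

Let $\delta=1/(2\|\mathbf a\|)$, and call a jump of $U$ *large* if it exceeds $\delta$. Let $U^0$ be $U$ without its large jumps, let $J^0$ be the corresponding matrices, and put $W_t=\|B\|t+2\|\mathbf a\|U^0_t$. Since $\|A_z^{\pm1}\|\le e^{2\|\mathbf a\|z}$ for $z\le\delta$,

$$\|(J^0_{s,t})^{\pm1}\|\le e^{W_t-W_s}.\tag{7.4}$$

The subordinator $W$ has all exponential moments.

A large jump can contract the state strongly, but only when the state is nearly parallel to $\mathbf e$. The next proof shows that this is rare.

LEMMA 7.2. *If $q\ge2$ and* (3.1) *fails, then $t^{-1}\log\|J_t\|\to\infty$ a.s.*

PROOF. Let $T$ and $Z$ be the time and size of the first large jump. Then $T$, $Z$ and $U^0$ are independent, $T$ is exponential with some rate $c$, and $E\log^+Z=\infty$. For a unit vector $y$, put

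$$y(t)=J^0_ty,\qquad d(t)=\operatorname{dist}(y(t),\mathbb R\mathbf e),\qquad D(y)=\log\|A_Zy(T)\|.$$

Since $A_Z$ changes only the last coordinate, $D(y)\ge\log d(T)$.

Write $Ee^{W_t}=e^{c_1t}$. For $x\ge1$ put $\varepsilon=e^{-x}$, $w=x/4$ and $t_0=x/(8c_1)$, so that $P(W_{t_0}>w)\le e^{-x/8}$. Suppose that $W_{t_0}\le w$. On $[0,t_0]$ we then have $e^{-w}\le\|y(t)\|\le e^w$, and $y(\cdot)$ has total variation at most $we^w$. Moreover, $d(t)<\varepsilon$ implies $|y_{q-1}(t)|<\varepsilon$ and $y_q(t)^2\ge e^{-2w}/2$.

The coordinate $y_{q-1}$ is absolutely continuous with derivative $y_q$. Let $\bar y$ be $y_{q-1}$ truncated at $\pm\varepsilon$. Integration by parts gives

$$\int_0^{t_0}\mathbf 1_{\{|y_{q-1}|<\varepsilon\}}\,y_q^2\,dt=\int_0^{t_0}y_q\,d\bar y\le\varepsilon(2+w)e^w.$$

So $\{t\le t_0:d(t)<\varepsilon\}$ has measure at most $2(2+w)e^{3w-x}$, and

$$P(D(y)<-x)\le e^{-ct_0}+e^{-x/8}+2c(2+x/4)e^{-x/4}.$$

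In particular, $\sup_yE(D(y)^-)^2<\infty$.

The event $\{U_1^0\le\eta,\ T\in I_y\}$ is independent of $Z$, and its probability is bounded away from zero uniformly in $y$. On it, $\|A_Zy(T)\|\ge\eta Z-C$ by Lemma 7.1(b). Hence $\inf_yE[D(y)\wedge N]\to\infty$ as $N\to\infty$.

Let $\Gamma_n$ be the time of the $n$th large jump. Given the past, each increment of $\log\|J_{\Gamma_n}y\|$ has the law of $D(\tilde y)$ for some unit vector $\tilde y$. Truncate the increments above at $N$, apply the strong law for martingale differences with bounded variances, and let $N\to\infty$. This gives $n^{-1}\log\|J_{\Gamma_n}y\|\to\infty$.

On $[\Gamma_n,\Gamma_{n+1})$ the logarithm decreases by at most $W_{\Gamma_{n+1}}-W_{\Gamma_n}=o(n)$. Since $\Gamma_n/n\to1/c$, the claim follows. □

PROOF OF THEOREM 3.1: THE EQUIVALENCES. If $q=1$, then

$$X_t:=\log|J_t|=-\beta_1t+\sum_{s\le t}\log|1+\alpha_1\Delta U_s|$$

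is either a Lévy process or eventually $-\infty$. Together with Lemma 7.2, this shows that $\gamma$ is always a.s. constant. It also proves the assertion that $\gamma=\infty$ when (3.1) fails and $q\ge2$ or $\alpha_1>0$.

Clearly (iii)⇒(i)⇒(ii). Under (ii), the family $(\mathbf Y_t)$ is tight by (7.2). Since $\mathcal P_t$ preserves bounded continuous functions, the Krylov–Bogolyubov theorem gives (iii).

(iv)⇒(iii). Suppose first that (3.1) holds, and extend $U$ to negative times. The subadditive ergodic theorem gives $n^{-1}\log\|J_{-n,0}\|\to\gamma$, and the unit increments of $\Xi$ are $o(n)$. By (2.5), $\mathbf K_{-t,0}$, which has the law of $\mathbf K_t$, converges a.s. to

$$\mathbf Y_\infty=\sum_{n\ge0}J_{-n,0}\mathbf K_{-n-1,-n}.\tag{7.5}$$

If (3.1) fails, then $q=1$ and $v(\mathbf Y_t)=J_tv(\mathbf Y_0)+\alpha_0\beta_1\int_0^tJ_{s,t}\,ds$. The integral has the law of $\int_0^tJ_s\,ds$, which converges a.s.

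In both cases $J_t\to0$ a.s. and $\mathbf K_t$ converges in law to some $\pi$. Hence $\mathbf Y_t$ converges in law to $\pi$ for every $\mathbf Y_0$, and $\pi$ is the unique invariant law.

(iii)⇒(iv). We use [5, Theorems 2.4 and 2.5]. These concern i.i.d. affine maps $y\mapsto M_ny+N_n$ under which no proper affine subspace is a.s. invariant. If the associated Markov chain has an invariant law, then $M_1\cdots M_n\to0$ a.s. If also $\log^+\|M_1\|$ and $\log^+\|N_1\|$ are integrable, then the top Lyapunov exponent is negative.

By Lemma 7.1(a) this applies to $(J_1,\mathbf K_1)$, and gives (iv) under (3.1). Without (3.1) it still gives $J_n\to0$ in probability, so $q=1$ by Lemma 7.2. Then $X_n\to-\infty$ a.s., and we may assume that $X$ is a Lévy process.

A random walk drifting to $-\infty$ satisfies $\limsup X_n/n<-c$ for some $c>0$. For integrable steps this follows from the strong law and the recurrence of centered walks. Otherwise it follows from Kesten's theorem [11] that either $X_n/n\to-\infty$ or $\limsup X_n/n=\infty$.

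If $\gamma>-c$, then all the stopping times $\inf\{t\ge k:X_t\ge-ct\}$ are finite. Choose $C$ with $P(\inf_{t\le1}X_t\ge-C)\ge1/2$. The strong Markov property gives $P(X_n\ge-cn-C\text{ for some }n\ge k)\ge1/2$ for every $k$, a contradiction. So $\gamma\le-c$. □

For convergence in total variation we obtain smoothness from the jump times. This device is known for equations with jump noise; see Kulik [14]. What has to be shown is that the required rank condition always holds.

LEMMA 7.3. *Let $z\ne0$ and $y_*\in\mathbb R^q$. Let $H(\tau)$ be the state at time $T$ when $\mathbf Y_0=y_*$ and the driving path consists of jumps of size $z$ at times $0<\tau_1<\dots<\tau_n<T$. For some $n$, $T$ and $\tau$, the derivative $DH(\tau)$ has rank $q$.*

PROOF. In terms of the gaps $t_j$ between jumps, $H=e^{Bt_n}F_z\cdots F_ze^{Bt_0}y_*$ and $\partial/\partial\tau_j=\partial/\partial t_{j-1}-\partial/\partial t_j$. By analyticity it suffices to attain rank $q$ with arbitrary real gaps.

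Put $\omega=1+\alpha_qz$. If $\omega<0$ and $\omega\ne-1$, we take every other gap to be zero. By (2.4) this replaces $z$ by $z(1+\omega)\neq0$ and $\omega$ by $\omega^2$. So we may assume that $\omega\ge0$ or $\omega=-1$.

Suppose that the largest attainable rank is $r<q$. Call $y$ *extremal* if it is the endpoint of a path whose derivative has an image $\mathcal E$ of dimension $r$. Prolong such a path by a time $s$ and one more jump. Writing $\phi=\phi_y$, the new image is spanned by $A_ze^{Bs}\mathcal E$ and

$$A_zBe^{Bs}y-BF_z(e^{Bs}y)=z\big(\dot\phi(s)\mathbf e-\phi(s)B\mathbf e\big).$$

Choose $u\ne0$ orthogonal to $\mathcal E$ and put $\psi(s)=u'e^{-Bs}\mathbf e$. The zeros of $\phi\psi$ are isolated; let $s$ avoid them. Then $\mathbf e\notin e^{Bs}\mathcal E$. Since $\ker A_z\subset\mathbb R\mathbf e$, the space $A_ze^{Bs}\mathcal E$ has dimension $r$. Thus the new endpoint is extremal, and $\dot\phi\,\mathbf e-\phi B\mathbf e=A_z\xi$ for some $\xi\in e^{Bs}\mathcal E$.

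This forces $\xi=-\phi B\mathbf e+c\,\mathbf e$ with $\omega c=\dot\phi+d\phi$, where $d=z\mathbf a'B\mathbf e$. From $0=u'e^{-Bs}\xi=\phi\dot\psi+c\psi$ we obtain

$$\dot\phi/\phi+\omega\,\dot\psi/\psi=-d,$$

which extends to an identity of meromorphic functions on $\mathbb C$.

If $\omega\ge0$, taking residues shows that $\phi$ has no complex zeros. Being entire of exponential type, it is a multiple of an exponential, and (2.3) then gives $\dot\phi=0$. If $\omega=-1$, then $\phi$ is a multiple of $e^{-ds}\psi$, so $b(-\partial_s-d)\phi=0$.

In either case one fixed differential operator, with constant coefficients and order at most $q$, annihilates $\phi_y$ for every extremal $y$. The extremal points are invariant under $e^{Bt}$, so by (7.3) they span $\mathbb R^q$ affinely. The operator therefore annihilates every $\phi_y$. But by (2.2) and (2.3) these functions span a space of dimension $q+1$, a contradiction. □

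LEMMA 7.4. *Every $y_*$ has a neighborhood $O$ for which there are $T,c>0$ and a ball $D$ with $\mathcal P_T(y,\cdot)\ge c\operatorname{Leb}(\cdot\cap D)$ for all $y\in O$.*

PROOF. Apply Lemma 7.3 with $0<z\in\operatorname{supp}\nu$. Select $q$ of the $n$ jump times, forming a vector $\sigma^*$, with respect to which the Jacobian $M$ is invertible. Let these times $\sigma$ vary in the closed ball $\mathcal B$ of radius $r$ about $\sigma^*$.

Perturb the starting point, the $n$ jump sizes and the other $n-q$ times by less than $\varepsilon$, and add jumps of total size at most $\varepsilon$ at fixed times. Let $\widetilde H(\sigma)$ be the resulting state at time $T$.

Suppose first that finitely many jumps are added. Then $\widetilde H$ is continuous, because the jump maps commute. It is smooth off finitely many hyperplanes, and its derivative with respect to a jump time $s$ is

$$J_{s,T}(A_{\Delta U_s}B\mathbf Y_{s-}-B\mathbf Y_s).$$

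As $r,\varepsilon\to0$, this tends to the corresponding column of $M$, uniformly over all perturbations. So for small $r$ and $\varepsilon$, the map $\sigma\mapsto\widetilde H(\sigma)-M\sigma$ has Lipschitz constant at most $1/(2\|M^{-1}\|)$. This bound passes to the limit when infinitely many jumps are added.

By the contraction principle, $\widetilde H(\mathcal B)$ contains the ball of radius $r/(2\|M^{-1}\|)$ about $\widetilde H(\sigma^*)$. After decreasing $\varepsilon$, it contains a ball $D$ that does not depend on the perturbation. The maps $\widetilde H$ are uniformly Lipschitz, so $\operatorname{Leb}(A\cap D)\le C\operatorname{Leb}(\widetilde H^{-1}A)$ for Borel sets $A$.

Consider the event that $U$ has exactly $n$ jumps in $(0,T]$ with sizes in $(z-\varepsilon,z+\varepsilon)$, at times in the ranges above, and that its other jumps total at most $\varepsilon$. This event has positive probability. Conditionally on it and on all the data except $\sigma$, the vector $\sigma$ is uniform on $\mathcal B$. The lemma follows. □

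PROOF OF THEOREM 3.1: CONVERGENCE. Apply Lemma 7.4 at a point $y_*\in\operatorname{supp}\pi$. Since $J_t\to0$ and $\mathbf K_t\to\pi$ in law, $\liminf_t\inf_{\|y\|\le R}\mathcal P_t(y,O)$ has a positive lower bound independent of $R$. Hence there are $\varepsilon_0>0$ and a probability measure $\pi_0$ such that, for every $R$,

$$\mathcal P_t(y,\cdot)\ge\varepsilon_0\pi_0,\qquad\|y\|\le R,\ t\ge t(R).\tag{7.6}$$

For a probability measure $\pi_1$, the quantity $d_t=\|\pi_1\mathcal P_t-\pi\|_{TV}$ decreases to a limit $d_\infty$. Applying (7.6) to the positive and negative parts of $\pi_1\mathcal P_t-\pi$ and letting $R\to\infty$ gives $d_\infty\le(1-\varepsilon_0)d_t$. Thus $d_\infty=0$.

Now let $E|L_1|^\varepsilon<\infty$. For some $t$ we have $\lim_{s\downarrow0}s^{-1}(E\|J_t\|^s-1)=E\log\|J_t\|<0$. So $\Lambda(s)<0$ for some $s\le\min(1,\varepsilon/2)$. The expansion leading to (7.5) gives $C_0:=\sup_tE\|\mathbf K_t\|^s<\infty$.

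For large $t$ we therefore have $E\|J_ty+\mathbf K_t\|^s\le\frac12\|y\|^s+C_0$, and (7.6) holds on $\{\|y\|^s\le4C_0+1\}$. These are the drift and minorization hypotheses of Harris' theorem [10, Theorem 1.2], which gives (3.2) along multiples of $t$. Monotonicity of $d_t$ extends it to all times. □

PROOF OF THEOREM 3.2. We first show that $\gamma$ is at most the right side of (3.3). Fix $Q_1,\dots,Q_n$ and put $h(y)=n^{-1}\sum_i\log\|y\|_{Q_i}$, so that $h(y)=\log\|y\|+O(1)$. With $h(0)=-\infty$, define for $y\neq0$

$$\Delta_N(y,z)=\max\{h(A_zy)-h(y),-N\},\qquad g^N(y)=\nabla h(y)'By+\int\Delta_N(y,z)\,d\nu(z).$$

Then $|\Delta_N(y,z)|\le C_N\log(1+z)$. So $g^N$ is continuous and homogeneous of degree zero. It decreases to $n^{-1}\sum_ig_{Q_i}$ as $N\to\infty$, and by compactness its maximum decreases to the maximum of the limit.

As long as $J_ty\neq0$,

$$h(J_ty)-h(y)\le t\max g^N+M_t,$$

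where $M$ is the compensated sum of the terms $\Delta_N(J_{s-}y,\Delta U_s)$. The part of $M$ due to jumps at most $R$ is a martingale with predictable bracket $O(t)$, so it is $o(t)$ a.s. The remaining part, divided by $t$, is asymptotically bounded by $2C_N\int_{z>R}\log(1+z)\,d\nu$. Hence $M_t/t\to0$. Letting $y$ run through a basis gives $\gamma\le\max g^N$, and we let $N\to\infty$.

For the reverse inequality we sample the $Q_i$ from a regularized adjoint flow. Fix $T>0$ and $0<\varepsilon\le1$, and put

$$\Theta_z(Q)=A_z'QA_z+\varepsilon\mathbf 1_{\{z>\delta\}}(1+z)^2\|Q\|I.$$

Let $Q(t)$ start at $I$, have drift $B'Q+QB$, and jump to $\Theta_{\Delta U_t}(Q(t-))$ at the jumps of $U$. Write $\chi(Q)=\|Q\|\|Q^{-1}\|$. After each large jump, $\chi\le C/\varepsilon$. The estimate behind (7.4) therefore gives $\chi(Q(t))\le C_\varepsilon e^{4W_T}$ for $t\le T$, and this bound is integrable.

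Define

$$\widetilde g_Q(y)=\frac{y'QBy}{y'Qy}+\frac12\int\log\frac{y'\Theta_z(Q)y}{y'Qy}\,d\nu(z)\ \ge\ g_Q(y).$$

For $z\le\delta$ the logarithm is at most $Cz\chi(Q)$ in absolute value. For $z>\delta$ the ratio lies between $\varepsilon(1+z)^2$ and $C(1+z)^2\chi(Q)$. So $\widetilde g_Q$ is continuous on the unit sphere and bounded by $C_\varepsilon\chi(Q)$. The compensation formula now gives, for every unit vector $y$,

$$E\int_0^T\widetilde g_{Q(t)}(y)\,dt=\tfrac12E\log y'Q(T)y\le\tfrac12E\log\|Q(T)\|.$$

Let $Q_1,Q_2,\dots$ be independent copies of $Q(\tau)$, where $\tau$ is uniform on $[0,T]$ and independent of $U$. By the strong law in the separable Banach space of continuous functions on the sphere, $n^{-1}\sum_{i\le n}\widetilde g_{Q_i}$ converges uniformly to its mean. So the right side of (3.3) is at most $(2T)^{-1}E\log\|Q(T)\|$.

As $\varepsilon\to0$, $Q(T)\to\widehat J'\widehat J$, where $\widehat J$ is $J_T$ computed from the time-reversed driving path. Thus $\widehat J$ has the law of $J_T$. Also, $\log\|Q(T)\|$ is at most $2W_T$ plus the sum of $\log(C(1+\Delta U_t)^2)$ over the large jumps. This bound is integrable and independent of $\varepsilon$. By Fatou's lemma, the right side of (3.3) is at most $T^{-1}E\log\|J_T\|$. Let $T\to\infty$. □

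PROOF OF THEOREM 3.3. Write $\hat f=a/b$. Since $f\ge0$, we have $|\hat f(\zeta)|\le\hat f(\Re\zeta)$ for $\Re\zeta>\lambda$. By coprimality, $\hat f$ has a pole with real part $\lambda$. So $\hat f$ decreases from $\infty$ to $0$ on $(\lambda,\infty)$, with negative derivative. The characteristic polynomial of $B+x\mathbf{ea}'$ is $b-xa$. It follows that

$$\theta(x)>\lambda\quad\text{and}\quad x\hat f(\theta(x))=1,\qquad x>0.\tag{7.7}$$

In particular, $\theta$ is smooth and $\theta'>0$.

Let $\mathcal C=\{y:\mathbf a'e^{Bt}y\ge0\ \forall t\ge0\}$. This closed convex cone contains $e^{Bt}\mathbf e$ for $t\ge0$, so it spans $\mathbb R^q$. It is invariant under $e^{Bt}$, $A_z$ and $F_z$ for $t,z\ge0$, and hence under $J_t$. The matrix $J_t$ is invertible because $\alpha_q=f(0)\ge0$.

Fix $x>0$ and put $w'=\mathbf a'(\theta(x)I-B)^{-1}$. Then $w'B=\theta(x)w'-\mathbf a'$ and $w'\mathbf e=1/x$. By (2.2),

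$$w'y=\int_0^\infty e^{-\theta(x)t}\,\mathbf a'e^{Bt}y\,dt>0,\qquad y\in\mathcal C\setminus\{0\},$$

so $w'y$ is comparable to $\|y\|$ on $\mathcal C$. Taking $y_0$ to be the sum of a basis contained in $\mathcal C$, we get

$$C^{-1}\|J_t\|\le w'J_ty_0\le C\|J_t\|.\tag{7.8}$$

The ratio $R_t=\mathbf a'J_ty_0/(x\,w'J_ty_0)$ lies in an interval $[0,R^*]$ which does not depend on $\nu$. The process $\log w'J_ty_0$ has drift $\theta(x)-xR_t$ and jumps $\log(1+R_{t-}\Delta U_t)$. Under (3.1), therefore,

$$\gamma=\theta(x)+\lim_{t\to\infty}\frac1t\int_0^tE[\ell(R_s)-xR_s]\,ds.\tag{7.9}$$

(a) Take $x=\ell'(u)$. Concavity gives $\ell(R)-xR\le\ell(u)-xu$, which proves (3.4).

If $\mu<\infty$, the right side of (3.4) tends to $\theta(\mu)$ as $u\downarrow0$. Its derivative $\ell''(u)[\theta'(\ell'(u))-u]$ is negative for small $u$. Hence $\gamma<\theta(\mu)$. If $\lambda<0$, then $\beta_q>0$ and $\hat f(0)=\alpha_1/\beta_q$, so $\mu\alpha_1\le\beta_q$ means $\theta(\mu)\le0$.

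(b) For the given measures, $\ell(u)\to xu+c$ and $\ell'(u)\to x$. So the right side of (3.4) tends to $\theta(x)+c$, and it remains to bound $\gamma$ from below. We have

$$\ell(R)-xR=x\,[n\log(1+R/n)-R]+(c/n)\log(1+Re^n).$$

The first term tends to zero uniformly on $[0,R^*]$. The second is nonnegative, and tends to $c$ uniformly on $[\varepsilon,R^*]$ for each $\varepsilon>0$. By (7.9), it suffices to find $\varepsilon$ with $\inf_{s\ge1}P(R_s\ge\varepsilon)\to1$.

Put $\bar B=B+x\mathbf{ea}'$. With probability tending to one, $(s-1,s]$ contains no jump of size $e^n$. Without those jumps, the moment formula (8.1) below gives $EJ_1=e^{\bar B}$ and $EJ_1^{\otimes2}\to(e^{\bar B})^{\otimes2}$. So $J_{s-1,s}\to e^{\bar B}$ in probability.

For $y\in\mathcal C\setminus\{0\}$, the function $r(t)=\mathbf a'e^{\bar Bt}y$ solves $r=r_0+xf*r$, where $r_0(t)=\mathbf a'e^{Bt}y$. Both $f$ and $r_0$ are nonnegative with isolated zeros, so $r(1)\ge x(f*r_0)(1)>0$. By compactness there is $\varepsilon>0$ such that $R_s\ge\varepsilon$ whenever $J_{s-1,s}$ lies in a fixed neighborhood of $e^{\bar B}$. This proves (b).

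(c) If such a test existed, the finitely supported measures with $\gamma<0$ would form a convex set, and so would those with $\gamma\ge0$.

The function $\theta$ is negative on $(0,\beta_q/\alpha_1)$. It is not affine there, for otherwise its inverse $b/a$ would be affine and coprimality would force $q=1$. So there are $x_1,x_2$ in this interval with

$$d:=\theta\big(\tfrac{x_1+x_2}2\big)-\tfrac12\big(\theta(x_1)+\theta(x_2)\big)\ne0.$$

Choose $\varepsilon\in(0,1)$ so small that $c_i=-\theta(x_i)-\varepsilon d>0$ for $i=1,2$. For the two measures in (b) with parameters $(x_i,c_i)$, we have $\gamma\to-\varepsilon d$. For their average, $\gamma\to(1-\varepsilon)d$. These limits have opposite signs, so one of the two sets is not convex. □

**8. Proofs for Section 4.** If $E|L_1|^{2k}<\infty$, the compensation formula, justified by (2.5), gives $\frac d{dt}EJ_t^{\otimes k}=B_kEJ_t^{\otimes k}$. Hence

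$$EJ_t^{\otimes k}=e^{B_kt}.\tag{8.1}$$

PROOF OF THEOREM 4.1. (a) Suppose that the two conditions hold. Jensen's inequality gives $\gamma\le\Lambda(s)/s<0$. Each term of (7.5) has independent factors, so the $s$th moments of the terms decay geometrically. Hence $E\|\mathbf Y_\infty\|^s<\infty$.

Conversely, let the stationary volatility have a finite $s$th moment, and give $\mathbf Y_0$ the law $\pi$. By (7.2), $E\|\mathbf Y_0\|^s<\infty$.

To prove that $E|L_1|^{2s}<\infty$, we may assume that $\nu$ has unbounded support. Condition on the event that $U$ has exactly one jump greater than $1$ in $(0,1]$, with time $\tau$ and size $Z$. Then

$$\mathbf Y_1=\mathbf X+Z\mathbf X^*,\qquad\mathbf X^*=v(\mathbf Y_{\tau-})J_{\tau,1}\mathbf e,$$

where $Z$ is independent of $(\mathbf X,\mathbf X^*)$. The other jumps can have arbitrarily small total size, so (2.3) gives $P(\mathbf X^*\ne0)>0$. Fubini's theorem now gives $EZ^s<\infty$, as required.

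Next let $\mathbf Y^1,\mathbf Y^2$ have law $\pi$ and be independent of each other and of $L$. The vector $J_t(\mathbf Y^1-\mathbf Y^2)$ is the difference of two vectors with law $\pi$, so the $s$th powers of its norm are uniformly integrable. Since $J_t\to0$, their expectations tend to zero.

By Lemma 7.1(a), $\mathbf Y^1-\mathbf Y^2$ is not carried by a proper subspace. Compactness then gives $\|M\|^s\le CE\|M(\mathbf Y^1-\mathbf Y^2)\|^s$ for all matrices $M$. So $E\|J_t\|^s\to0$, and $\Lambda(s)<0$.

(b) By (8.1), $\|e^{B_kt}\|\le E\|J_t\|^k$. For even $k$ we have $\|J_t\|^k\le C\sum_{i,j}(J_t)_{ij}^k$. For $f\ge0$, (7.8) gives $\|J_t\|^k\le C(w'J_ty_0)^k$. Both bounds are linear in $J_t^{\otimes k}$, so $E\|J_t\|^k\le C\|e^{B_kt}\|$.

(c) By (b), $\Lambda(1)=\theta(\mu)$. Apply (a) and (7.7). □

PROOF OF THEOREM 4.2. By Theorem 4.1(a), we may assume that $\rho<\infty$ and must decide when $\Lambda(2)<0$. Put $\Sigma_t=E[J_tyy'J_t']$ and $\sigma(t)=\mathbf a'\Sigma_t\mathbf a$. By (8.1), $\dot\Sigma=\widetilde B\Sigma+\Sigma\widetilde B'+\rho\sigma\mathbf{ee}'$. Therefore

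$$E\|J_ty\|^2=\|e^{\widetilde Bt}y\|^2+\rho\int_0^t\|e^{\widetilde B(t-u)}\mathbf e\|^2\sigma(u)\,du,\tag{8.2}$$

$$\sigma(t)=(\mathbf a'e^{\widetilde Bt}y)^2+\rho\int_0^t\widetilde f(t-u)^2\sigma(u)\,du.\tag{8.3}$$

If $\lambda(\widetilde B)<0$ and $m<1$, then (8.3) gives $\int_0^T\sigma\le C+m\int_0^T\sigma$, so $\sigma$ is integrable. By (8.2), so is $E\|J_t\|^2$, and hence $\Lambda(2)<0$.

Conversely, let $\Lambda(2)<0$. Then $e^{\widetilde Bt}=EJ_t\to0$ and $\sigma$ is integrable. Integrating (8.3) with $y=\mathbf e$ gives $(1-m)\int_0^\infty\sigma=m/\rho>0$, so $m<1$.

For the stationary process, taking expectations in (2.1) gives $BE\mathbf Y_0+\mu\mathbf eEV_0=0$. Since $-\mathbf a'B^{-1}\mathbf e=\alpha_1/\beta_q$, the formula for $EV_0$ follows. Compensating $U$ in (2.1) gives

$$v(\mathbf Y_t)-EV_0=\mathbf a'e^{\widetilde Bt}(\mathbf Y_0-E\mathbf Y_0)+\int_0^t\widetilde f(t-u)V_u\,d(U_u-\mu u).$$

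By the Itô isometry and stationarity, letting $t\to\infty$,

$$\operatorname{cov}(V_h,V_0)=\rho\,EV_0^2\int_0^\infty\widetilde f(u+h)\widetilde f(u)\,du.$$

At $h=0$ this yields $EV_0^2=(EV_0)^2/(1-m)$. □

PROOF OF THEOREM 4.3. Choose $t>0$ with $f(t)\ne0$. Since $\det J_t\ge e^{-\beta_1t}$, the matrix $J_t$ is invertible and $\|J_t^{-1}\|\le C\|J_t\|^{q-1}$. We apply [9, Theorem C] to $(J_t,\mathbf K_t)$. Besides $\gamma<0$ and $\Lambda(\kappa)=0$, it requires the following:

1. For some $\varepsilon'>0$, both $\|\mathbf K_t\|^{\kappa+\varepsilon'}$ and $\|J_t\|^\kappa\max(\|J_t\|,\|J_t^{-1}\|)^{\varepsilon'}$ are integrable.
2. The affine maps in the support have no common fixed point.
3. The semigroup generated by the support of $J_t$ contains a matrix with a simple, strictly dominant eigenvalue.
4. This semigroup preserves no finite union of proper nonzero subspaces.

Its conclusion is that $x^\kappa P(x^{-1}\mathbf Y_\infty\in\cdot)$ converges, on continuity sets bounded away from $0$, to a nonzero homogeneous measure which is finite on such sets.

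Conditions 1 and 2 follow from (2.5) and Lemma 7.1(a). For condition 3 use (7.1): the matrices $z_k^{-1}e^{B(t-\tau)}A_{z_k}e^{B\tau}$ converge to a matrix of rank one with trace $f(t)\neq0$.

Suppose that condition 4 fails. Then the support permutes the subspaces of maximal dimension in the union, say $r$ of them. By (7.1), so does $e^{-B\tau}A_ze^{B\tau}$ for $0<\tau<t$, and its $r!$th power fixes each of them. Each is therefore invariant under all the matrices $e^{-B\tau}\mathbf{ea}'e^{B\tau}$. By (2.2) each equals $\mathbb R^q$, a contradiction.

By homogeneity, the sets $\{y:|\mathbf a'y|>c\}$, $c>0$, are continuity sets. So $x^\kappa P(|V_0|>x)$ has a finite limit, and (7.2) shows that it is positive. □

**9. Proof for Section 5.**

PROOF OF THEOREM 5.1. Let $f\ge0$ and $\gamma<0$. The closed cone $\mathcal C$ of Section 7 contains $0$ and is invariant for the state process. It therefore carries $\pi$, and $v\ge\alpha_0$ on $\mathcal C$.

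Conversely, let $V$ be stationary and nonnegative. By Theorem 3.1, $\gamma<0$ and $v\ge0$ on $\operatorname{supp}\pi$. This support is invariant under the maps (7.1). Take $y\in\operatorname{supp}\pi$. Then $\phi_y\ge0$ on $[0,\infty)$, and by (2.3) there is $\tau>0$ with $\phi_y(\tau)>0$. Under either hypothesis of the theorem, (7.1) supplies arbitrarily large $z$ such that, for all $t>0$,

$$0\le v\big(e^{Bt}F_z(e^{B\tau}y)\big)=\phi_y(t+\tau)+z\,\phi_y(\tau)f(t).$$

Letting $z\to\infty$ gives $f\ge0$. □

## REFERENCES

[1] BASRAK, B., DAVIS, R. A. and MIKOSCH, T. (2002). Regular variation of GARCH processes. *Stochastic Process. Appl.* **99** 95–115.

[2] BEHME, A. (2012). Moments of MGOU processes and positive semidefinite matrix processes. *J. Multivariate Anal.* **111** 183–197.

[3] BEHME, A. and LINDNER, A. (2012). Multivariate generalized Ornstein–Uhlenbeck processes. *Stochastic Process. Appl.* **122** 1487–1518.

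[4] BOUGEROL, P. and PICARD, N. (1992). Stationarity of GARCH processes and of some nonnegative time series. *J. Econometrics* **52** 115–127.

[5] BOUGEROL, P. and PICARD, N. (1992). Strict stationarity of generalized autoregressive processes. *Ann. Probab.* **20** 1714–1730.

[6] BRANDES, D.-P. (2017). Continuous time autoregressive moving average processes with random Lévy coefficients. *ALEA Lat. Am. J. Probab. Math. Stat.* **14** 219–244.

[7] BROCKWELL, P., CHADRAA, E. and LINDNER, A. (2006). Continuous-time GARCH processes. *Ann. Appl. Probab.* **16** 790–826.

[8] FASEN, V. (2010). Asymptotic results for sample autocovariance functions and extremes of integrated generalized Ornstein–Uhlenbeck processes. *Bernoulli* **16** 51–79.

[9] GUIVARC'H, Y. and LE PAGE, É. (2016). Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 503–574.

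[10] HAIRER, M. and MATTINGLY, J. C. (2011). Yet another look at Harris' ergodic theorem for Markov chains. In *Seminar on Stochastic Analysis, Random Fields and Applications VI* 109–117. Birkhäuser, Basel.

[11] KESTEN, H. (1970). The limit points of a normalized random walk. *Ann. Math. Statist.* **41** 1173–1205.

[12] KLÜPPELBERG, C., LINDNER, A. and MALLER, R. (2004). A continuous-time GARCH process driven by a Lévy process: Stationarity and second-order behaviour. *J. Appl. Probab.* **41** 601–622.

[13] KLÜPPELBERG, C., LINDNER, A. and MALLER, R. (2006). Continuous time volatility modelling: COGARCH versus Ornstein–Uhlenbeck models. In *From Stochastic Calculus to Mathematical Finance* 393–419. Springer, Berlin.

[14] KULIK, A. M. (2009). Exponential ergodicity of the solutions to SDE's with a jump noise. *Stochastic Process. Appl.* **119** 602–632.

[15] LING, S. and MCALEER, M. (2002). Necessary and sufficient moment conditions for the GARCH$(r,s)$ and asymmetric power GARCH$(r,s)$ models. *Econometric Theory* **18** 722–729.

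[16] PROTASOV, V. YU. and JUNGERS, R. M. (2013). Lower and upper bounds for the largest Lyapunov exponent of matrices. *Linear Algebra Appl.* **438** 4448–4468.

[17] STELZER, R. and VESTWEBER, J. (2017). Geometric ergodicity of the multivariate COGARCH(1,1) process. arXiv:1701.07859.

[18] WILLEMS, J. C. and BLANKENSHIP, G. L. (1971). Frequency domain stability criteria for stochastic systems. *IEEE Trans. Automat. Control* **16** 292–299.
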